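\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Finite sample coverage of credible balls\\ in high-dimensional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the spread of a posterior distribution bounds its actual error in Gaussian linear regression with known noise level. Our main result is a finite sample inequality for every prior, every design and every true coefficient vector. With high probability, the squared prediction error of the posterior mean is at most the squared radius of the credible ball of level $1-1/n$ plus the excess residual sum of squares of the posterior. The leading constant is one, and a reverse inequality shows that the residual term decides whether coverage holds. This term is negligible for nearly superharmonic priors, and any prior becomes nearly superharmonic when a small Gaussian spike of random variance is added to it. For Gaussian designs with $p\gg n$, we prove that the Euclidean credible balls of all such priors are honest confidence sets, up to a factor $1+o(1)$ and an unavoidable minimal radius. The truth need only satisfy a crude prior mass bound; no sparsity, self-similarity or excessive-bias condition is imposed. For a continuous spike-and-slab prior, the radius also adapts to the unknown sparsity at the optimal rate.
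\end{abstract}

\section{Introduction}
We work with the linear model
\begin{equation}
y=X\beta^0+e,\qquad e\sim\N(0,\sigma^2I_n),\label{model}
\end{equation}
in which $X$ is an $n\times p$ design matrix, $\sigma$ is known, and $p$ may greatly exceed $n$. A Bayesian analysis of this model reports a posterior mean $\bar\beta$ and a radius $r$ such that nearly all of the posterior mass lies within distance $r$ of $\bar\beta$. In applications such as compressive imaging, this radius is the main reason for computing a posterior instead of a point estimate. It is useful only if $\beta^0$ really lies within about $r$ of $\bar\beta$.

Strawn, Armagan, Saab, Carin and Dunson \cite{SASCD} sought a guarantee of this kind for an arbitrary prior at a fixed sample size. They bounded the posterior mass outside a ball around $\beta^0$ and derived regions for the true parameter from that bound. To apply it, one must know the sparsity of $\beta^0$, the prior mass near $\beta^0$, and the prior mass of the incompressible vectors. Later work has produced much sharper contraction rates. However, a contraction rate only bounds the error and the radius from above. It leaves open the possibility that the posterior is tightly concentrated around the wrong point.

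This does happen, and the available coverage theorems for sparse priors exclude it by assumption. They treat one prior at a time, remove the vectors $\beta^0$ with too many coefficients just below the detection threshold, and multiply the radius by a large constant. Yet Nickl and van de Geer \cite{NvdG13} showed that nothing needs to be removed when the squared error exceeds $\sigma^2/\sqrt n$. In that range there are frequentist confidence sets which are \emph{honest}, meaning that they cover uniformly in $\beta^0$, and whose radius adapts to the sparsity. The purpose of this paper is to determine which posteriors share this property.

\subsection{Contributions}
We show that, in this range, coverage is governed by one observable quantity: the amount by which the residual sum of squares, averaged over the posterior, exceeds $n\sigma^2$.
\begin{itemize}
\item Theorem \ref{main} bounds the error of the posterior mean from above and below by this quantity and the spread of the posterior. It makes no assumption on the prior, the design or $\beta^0$, and its leading constants are sharp. It yields a necessary and sufficient condition for the spread to bound the error (Theorem \ref{criterion}).
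\item Nearly superharmonic priors satisfy this condition for every data set, so their credible balls are honest (Theorem \ref{pred}). Every prior can be brought into this class by adding a Gaussian spike of random variance.
\item Theorem \ref{euclid} extends this conclusion from prediction loss to Euclidean loss, for Gaussian designs with $p\gg n$ and an arbitrary nearly superharmonic prior.
\item Theorem \ref{adapt} gives an absolutely continuous prior, independent of the data, whose credible ball is honest after inflation by $1+\eps$ and whose radius adapts to sparsity. Proposition \ref{lower} shows that its minimal radius is optimal.
\end{itemize}
Our credible balls have level $1-\alpha$ with $\alpha$ of order $1/n$ or smaller. Example \ref{rem} shows that, for arbitrary priors, coverage cannot tend to one when $\alpha$ is fixed.

\subsection{Related work}
Contraction at the rate $\sqrt{S\log p/n}$ for $S$-sparse $\beta^0$ is known for point-mass priors \cite{CSV15} and for classes of continuous priors \cite{RG18,SL17}. These papers include distributional approximations, which give coverage when all nonzero coefficients are large. For Gaussian priors and designs, the exact asymptotic error is computed in \cite{BCPS25}.

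Credible balls can fail to cover in large models \cite{Freedman99}. Coverage of inflated balls was proved under a polished-tail condition in \cite{SvVvZ15}. It was proved under excessive-bias conditions for the horseshoe \cite{vdPSvV17}, for spike-and-slab priors \cite{CS20}, and in sparse regression \cite{BG20}. The closest Bayesian work to ours in its aims is \cite{SvVvZ15b}. There, for a family of Gaussian priors, hierarchical Bayes is shown to be dishonest even in a range where honest adaptive sets exist, and honesty is restored by tuning the prior with a frequentist risk estimate. We know of no earlier coverage theorem of the present kind for arbitrary priors.

Estimating loss from residuals goes back to Stein \cite{Stein81}, who also introduced superharmonic priors to prove minimaxity. The analogue of our main inequality \emph{in expectation} is his identity (\ref{stein}) below; see \cite{FS03,LB89} for its use in loss estimation. Frequentist confidence sets built on residuals appear in \cite{BD98,Li89,NvdG13}. Bellec and Zhang \cite{BZ21} control the fluctuations in Stein's identity through the Jacobian of the estimator. For the mean of a multimodal posterior, these fluctuations can be as large as the loss itself, so a different argument is needed. Ours is inspired by stochastic stability and the Ghirlanda--Guerra identities for spin glasses \cite{AC98,GG98}, although it uses no theorem from that field.

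Our residual statistic is the posterior mean of a standard discrepancy in Bayesian model checking \cite{GMS96}. Gaussian spikes were proposed in \cite{GM93}, and spikes with a random variance are widely used in genetics \cite{ZCS13}.

\subsection{Organization}
Section 2 fixes notation and introduces superharmonic priors. Section 3 states the finite sample bounds and examines their sharpness. Section 4 draws asymptotic consequences and treats examples. Theorems \ref{main}, \ref{euclid} and \ref{adapt} are proved in Appendices A, B and C.

\section{Preliminaries}
\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|b\|_0$ for the number of nonzero entries of $b$. The prior $\Pi$ is a probability measure on $\R^p$. Posterior expectation is denoted by $\av{\cdot}$, and $\bar\beta=\av\beta$. Other probabilities and expectations refer to (\ref{model}) with $\beta^0$ fixed.

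Let $M$ be a matrix with $n$ columns and $\|M\|\le1$. Put $K=M^TM$ and $|b|_M=|MXb|$. The choice $M=I_n$ gives the prediction norm. Define
\begin{align*}
L_M&=|\bar\beta-\beta^0|_M^2,& r_M&=\min\{r\ge0:\Pi(|\beta-\bar\beta|_M>r\mid y)\le\alpha\},\\
v_M&=\av{|\beta-\bar\beta|_M^2},& \Delta_M&=\av{|M(y-X\beta)|^2}-\sigma^2\tr K.
\end{align*}
These are the loss, the credible radius, the posterior variance and the \emph{excess residual}. All but the first can be computed from the data. They involve $\bar\beta$ only through $\av{X\beta}$, which always exists. We write $r$ for the Euclidean credible radius at level $1-1/n$, that is, the least $r$ with $\Pi(|\beta-\bar\beta|>r\mid y)\le1/n$.

The main theorem needs no assumptions. For Euclidean loss we use the following.
\begin{enumerate}
\item[(A1)] The entries of $X$ are independent $\N(0,1)$ variables, independent of $e$. Neither $\Pi$ nor $\beta^0$ depends on $X$.
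\item[(A2)] $\Pi$ is $\gamma$-superharmonic (Definition \ref{sh}) with $\gamma\le p\sqrt n/\sigma^2$.
\item[(A3)] $\Pi(|\beta-\beta^0|\le H\sigma)\ge\exp(-Hn)$, for a constant $H\ge1$.
\end{enumerate}
Under (A1), probabilities include the draw of $X$. In (A3) the constant $H$ may be as large as we like. This assumption is far too weak to imply consistency, and serves only to keep the posterior at a bounded distance from $\beta^0$.

We use Bernstein's inequality and three standard Gaussian facts \cite{LM00,Ver18}. An $A$-Lipschitz function of a standard Gaussian vector $z$ deviates from its mean by more than $At$ with probability at most $2e^{-t^2/2}$. For a positive semidefinite matrix $K$,
\begin{equation}
\Pr\big(|z^TKz-\tr K|>2\|K\|_F\sqrt t+2\|K\|t\big)\le2e^{-t}.\label{chi}
\end{equation}
The singular values of an $N\times d$ standard Gaussian matrix, $d\le N$, are within $\sqrt d+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$.

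\subsection{Stein's identity and superharmonic priors}
Gaussian integration by parts \cite{Stein81} gives
\begin{equation}
\E L_M=\E v_M+\E\Delta_M.\label{stein}
\end{equation}
This suggests looking for priors under which $\Delta_M$ is never large.

\begin{defn}\label{sh}
A prior $\Pi$ is \emph{$\gamma$-superharmonic} if $\Pi*\N(0,hI_p)\le e^{\gamma h/2}\,\Pi$ for all $h>0$, as an inequality between measures.
\end{defn}
Such a prior is absolutely continuous. For a smooth density $\pi$, the condition reads $\nabla^2\pi\le\gamma\pi$.

\begin{lem}\label{spike}
Let $\theta$ have any law on $\R^p$. Independently, let $s>0$ have a density $g$ such that $e^{as}g(s)$ is nondecreasing, and let $\zeta\mid s\sim\N(0,(s/p)I_p)$. Then the law of $\beta=\theta+\zeta$ is $2ap$-superharmonic.
\end{lem}
\begin{proof}
Convolution with $\N(0,hI_p)$ replaces $g(s)$ by $g(s-ph)\le e^{aph}g(s)$.
\end{proof}

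\begin{lem}\label{resid}
Let $\Pi$ be $\gamma$-superharmonic, and let $\varphi_h$ be the density of $\N(0,\sigma^2I_n+hXX^T)$. For every $y$ and $h>0$,
\begin{equation}
\Big\langle\frac{\varphi_h(y-X\beta)}{\varphi_0(y-X\beta)}\Big\rangle\le e^{\gamma h/2}.\label{heat}
\end{equation}
If $M=X^T/\|X\|$, then $\Delta_M\le\gamma\sigma^4/\|X\|^2$.
\end{lem}
\begin{proof}
Integrating the likelihood against both sides of Definition \ref{sh} gives (\ref{heat}). By Jensen's inequality, $\av{\log(\varphi_h/\varphi_0)}\le\gamma h/2$. Dividing by $h/2$ and letting $h\to0$ gives $\sigma^{-4}\av{|X^T(y-X\beta)|^2}-\sigma^{-2}\|X\|_F^2\le\gamma$.
\end{proof}

\section{The finite sample bound and credible regions}
Identity (\ref{stein}) says nothing about the data set at hand. Our main result replaces it by inequalities which hold with high probability.

\begin{thm}\label{main}
For each $\eps\in(0,1)$ there are $C,c>0$, depending only on $\eps$, with the following property. Let $n$, $p$, $X$, $M$, $\beta^0$ and $\Pi$ be arbitrary, and let $\alpha\in(0,1)$ satisfy $\alpha\le2/n$. With probability at least $1-C\alpha^c$,
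\begin{equation}
\Delta_M-v_M-\eps R\ \le\ L_M\ \le\ r_M^2+\Delta_M+\eps R,\label{mainineq}
\end{equation}
where
\[
R=r_M^2+|\Delta_M|+\sigma^2\Big(\|K\|_F\sqrt{\log(1/\alpha)}+\log(1/\alpha)\Big).
\]
\end{thm}

Both ends of (\ref{mainineq}) are observable, so the upper bound turns any posterior into a confidence set which is honest over all of $\R^p$. The term $r_M^2$ is what the posterior itself reports. The term $\Delta_M$ accounts for signal which the posterior has missed and left in the residuals. For $M=I_n$ and $\alpha=1/n$, the last part of $R$ is of order $\sigma^2\sqrt{n\log n}$.

One might fear a third source of error. A rich prior could fit the noise, so that the residuals look correct while the posterior settles far from $\beta^0$. The theorem says that overfitting always shows in the credible radius. The idea of the proof is to perturb the data slightly. If a posterior draw owes its weight to a chance fit with the noise, the perturbation makes distant competitors equally plausible. The perturbation changes the posterior weights by only a small power of $1/\alpha$, so these competitors were already inside the credible ball. The argument uses no estimate of the prior mass near $\beta^0$.

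\subsection{Honest credible regions}
For superharmonic priors, Lemma \ref{resid} removes the residual term. Since $\|K\|_F\le\sqrt n$, the next result follows at once.

\begin{thm}\label{pred}
Let $X\ne0$ be any design, let $M=X^T/\|X\|$ and $\alpha=1/n$, and let $\Pi$ be any $\gamma$-superharmonic prior. For every $\beta^0\in\R^p$ and $\eps\in(0,1)$,
\[
L_M\le(1+\eps)r_M^2+\frac{2\gamma\sigma^4}{\|X\|^2}+\eps\sigma^2\sqrt{n\log n}
\]
with probability at least $1-Cn^{-c}$, where $C,c>0$ depend only on $\eps$.
\end{thm}

If $XX^T=pI_n$, as for rows of a Hadamard or real Fourier matrix, then $|\cdot|_M$ is the prediction norm, and (A2) bounds the middle term by $2\sigma^2\sqrt n$. For any other design, a linear change of parameter makes the nonzero singular values of $X$ equal. The theorem then gives prediction loss for priors which are superharmonic in the new parameter.

When $p>n$, no fixed design can control the Euclidean error along its kernel. A random design can, and the same constant appears.

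\begin{thm}\label{euclid}
For each $\eps\in(0,1)$ and $H\ge1$ there are $C,c>0$ such that the following holds. Assume (A1) through (A3) and $p\ge Cn$. With probability at least $1-Cn^{-c}$, the posterior mean exists and
\[
|\bar\beta-\beta^0|^2\le(1+\eps)r^2+\eps\sigma^2\sqrt{\frac{\log n}{n}}.
\]
\end{thm}

This is also a posterior concentration theorem with an observable radius. On the same event, all but $1/n$ of the posterior mass lies within $(2+\eps)r+\sqrt\eps\,\sigma(\log n/n)^{1/4}$ of $\beta^0$.

\subsection{Sharpness of Theorem \ref{main}}
Take $X=M=I_n$, $\sigma=1$ and $\alpha=1/n$. If $\Pi=\N(0,I_n)$ and $|\beta^0|^2=n$, then $L_M$ and $r_M^2$ both equal $n/2+o_P(n)$, while $\Delta_M=o_P(n)$. Thus the coefficient of $r_M^2$ cannot be lowered. If instead $\Pi$ is a point mass at zero, then $r_M=v_M=0$ and $L_M=\Delta_M+o_P(n)$. Thus the coefficient of $\Delta_M$ is exact on both sides. The next example, a version of Derrida's random energy model \cite{Derrida81}, shows that a power of $\alpha$ is the correct form of the failure probability.

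\begin{exmp}\label{rem}
Keep $X=M=I_n$ and $\sigma=1$. Let $\beta^0=0$, $Q=n^{3/4}$ and $1/n\le\alpha\le1/10$, with $n$ large. Let $\Pi$ be uniform on $N=\lfloor\exp(9Q/32)\rfloor$ independent uniform points $b_i$ of the sphere of radius $\sqrt Q$. Condition on a value of $y$ with $|y|^2=n+o(Q)$. The posterior weights are proportional to $\exp(y\cdot b_i)$, and the scores $y\cdot b_i$ are independent with density
\[
f(x)\propto\big(1-x^2/(Q|y|^2)\big)^{(n-3)/2}.
\]
The positive root $a$ of $Nf(a)=1$ is $(3/4+o(1))Q$. Put $A=\log(20/\alpha)$. The slope of $\log f$ is at least $-4/5$ below $a+A+1$ and at most $-2/3$ above $a$. Hence the expected number of scores above $a$ is at most $3/2$, and the expected number in $[a+A,a+A+1]$ is at least $c\alpha^{4/5}$. The expected sum of $\exp(y\cdot b_i-a)$ over the scores below $a$ is at most $5$.

It follows that, with probability at least $c'\alpha^{4/5}$, one point has a score in this interval and posterior mass at least $1-\alpha$. Then $L_M\ge(1-2\alpha)^2Q$ and $r_M^2\le4\alpha^2Q$. The posterior entropy is at most $1+\alpha\log N$, so $\av{y\cdot\beta}\ge a-1-\alpha\log N\ge0.7Q$ and $\Delta_M<0$. The upper bound in (\ref{mainineq}) fails on this event. By averaging, the same probability bound holds for some fixed choice of the points.
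\end{exmp}

\section{Asymptotic applications}
The two halves of (\ref{mainineq}), with $\eps=1/2$, characterize the posteriors whose spread bounds their error up to a constant.

\begin{thm}\label{criterion}
Consider any sequence of designs, matrices $M$, priors and true vectors, with $n\to\infty$ and $\alpha=1/n$. Put $\rho_n^2=r_M^2+v_M+\sigma^2\sqrt{n\log n}$. Then
\[
L_M=O_P(\rho_n^2)\quad\text{if and only if}\quad\max(\Delta_M,0)=O_P(\rho_n^2).
\]
\end{thm}

We turn to specific priors. Both examples use the spike of Lemma \ref{spike} with
\begin{equation}
g(s)=\frac{\sigma^2}{(\sigma^2+s-s_0)^2}\,\mathbf 1_{\{s\ge s_0\}},\qquad s_0=\sigma^2\sqrt{\frac{\log n}{n}}.\label{hyper}
\end{equation}
Here $a=2/\sigma^2$, so (A2) holds for $n\ge16$. The data do not involve the projection of $\zeta$ onto the kernel of $X$. Given all other variables, this projection is therefore still Gaussian under the posterior, with variance at least $s_0/p$ in each of at least $p-n$ directions. For $p\ge2n$ this forces $r^2\ge s_0/4$, and the last term in Theorem \ref{euclid} can be absorbed into the factor $1+\eps$.

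\begin{exmp}\label{any}
Let $\theta$ have any prior which gives mass at least $e^{-n}$ to the ball $\{|\theta|\le\sigma\}$, and add the spike (\ref{hyper}). For a Gaussian scale mixture such as the horseshoe, this adds $s/p$ to each local variance. Assumption (A3) then holds uniformly on each ball $\{|\beta^0|\le H'\sigma\}$. Under (A1), with $p/n\to\infty$, we obtain for all fixed $\eps,H'>0$ that
\[
\inf_{|\beta^0|\le H'\sigma}\Pr\big(|\bar\beta-\beta^0|\le(1+\eps)r\big)\longrightarrow1.
\]
\end{exmp}

\begin{exmp}\label{ss}
Let the $\theta_i$ be independent, each equal to zero with probability $1-p^{-2}$ and otherwise Cauchy with scale $\sigma$. Add the spike (\ref{hyper}). We measure the compressibility of $\beta^0$ by
\[
\omega^2=\min_{\|b\|_\infty\le p\sigma}\Big\{\frac{|\beta^0-b|^2}{\sigma^2}+\frac{\|b\|_0\log p}{n}\Big\}+\sqrt{\frac{\log n}{n}}.
\]
This quantity is bounded whenever $\beta^0$ is the sum of an arbitrary vector of norm $O(\sigma)$ and a vector with $O(n/\log p)$ nonzero entries of size at most $p\sigma$.
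\end{exmp}

\begin{thm}\label{adapt}
For each $\eps\in(0,1)$ and $H\ge1$ there are $C,c>0$ such that the following holds for the prior of Example \ref{ss}. Assume (A1) and $p\ge Cn$. For every $\beta^0$ with $\omega^2\le H$, with probability at least $1-Cn^{-c}$,
\[
|\bar\beta-\beta^0|\le(1+\eps)r\qquad\text{and}\qquad r\le C\sigma\omega.
\]
\end{thm}

For $S$-sparse $\beta^0$ with entries at most $p\sigma$, the squared radius is thus at most of order
\[
\sigma^2\Big(\frac{S\log p}{n}+\sqrt{\frac{\log n}{n}}\Big).
\]
The first term is the minimax estimation rate when $S\le p^{1-c}$ \cite{RWY11}. The second is necessary for any procedure with the same coverage, by the testing argument of \cite{Li89,NvdG13}.

\begin{prop}\label{lower}
Assume (A1) and $p\ge n$. Suppose that a data-dependent set $\mathcal C$ contains $\beta^0$ with probability at least $1-Cn^{-c}$ whenever $|\beta^0|\le\sigma$. There is $c'>0$ such that, for $\beta^0=0$ and large $n$, we have $\operatorname{diam}(\mathcal C)^2\ge c'\sigma^2\sqrt{\log n/n}$ with probability at least $1/2$.
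\end{prop}
\begin{proof}
Take $\sigma=1$ and $s^2=c\log n/(6n)$. Let $P_s$ be the law of $(X,y)$ when $\beta^0\sim\N(0,(s/p)I_p)$. Since $\log(1+x)-x/(1+x)\le x^2/2$,
\[
\mathrm{KL}(P_0\|P_s)\le\tfrac14s^2\,\E\|XX^T/p\|_F^2\le ns^2.
\]
Let $A=\{0\in\mathcal C,\ \operatorname{diam}(\mathcal C)^2<s/2\}$. If $P_0(A)\ge1/3$, then $P_s(A)\ge\exp(-3ns^2-3\log2)=n^{-c/2}/8$. On the other hand, $s/2\le|\beta^0|^2\le1$ except with probability exponentially small in $p$, and for such $\beta^0$ the event $A$ implies $\beta^0\notin\mathcal C$. This contradicts the assumed coverage. Hence $P_0(A)<1/3$, and the claim follows because $P_0(0\in\mathcal C)\to1$.
\end{proof}

\subsection{Remaining questions}
Our proofs give very small exponents $c$, of order $\eps^3$ in Theorem \ref{main}, so they are not a numerical calibration for moderate $n$. The optimal exponent is unknown. We have also not shown that a ball of fixed level, such as $95\%$, has nominal coverage for the prior of Example \ref{ss}. Finally, it is open whether (A3) can be dropped from Theorem \ref{euclid}.

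\appendix
\section*{Appendix A}
\stepcounter{section}

In all the appendices we rescale so that $\sigma=1$. The symbol $C_0$ denotes absolute constants. The symbols $C,c$ denote positive constants which may depend on the accuracy parameters, such as $\eps$ and $H$. All may change from line to line. In this appendix, ``with high probability'' means with probability at least $1-C\alpha^c$. By enlarging $C$, we may assume that $\alpha$ is small in terms of $\eps$.

We start with a geometric lemma, which is also used in Appendix B. In both applications, $Y$ is a slightly degraded version of the data.

\begin{lem}\label{avg}
Let $\mu$ be a random probability measure on a Euclidean ball $\{|x|^2\le Q\}$, with averages $\av\cdot$ and mean $\bar x$. Let $B$ be a ball with center $\bar x$ and random radius $r$. Let $Y$ be a random element, let $\nu=\E[\mu\mid Y]$, and let $q=q(Y,x)$ take values in $[0,Q]$. Suppose that, for some $\eta\in(0,1)$,
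\begin{enumerate}
\item[(a)] $\E\,\mu\{x:b\cdot x>\sqrt q\}\le\eta$ for every $Y$-measurable vector $b$ with $|b|\le1$;
\item[(b)] $\E\,\nu(B^c)\le\eta$.
\end{enumerate}
Then for $\eps\in(0,1)$, with probability at least $1-C_0\eps^{-3}\sqrt\eta$,
\[
|\bar x|^2\le r^2+\av{2q-|x|^2}+C_0\eps Q.
\]
\end{lem}
\begin{proof}
Divide $[0,Q]$ into $\lceil1/\eps\rceil$ equal intervals. Partition the ball into $J\le4\eps^{-2}$ cells $A_j$ according to the intervals containing $|x|^2$ and $q$, and call their upper endpoints $Q_j$ and $q_j$. Let $\nu_j=\nu(\cdot\mid A_j)$, let $a_j$ be its mean, and put $b_j=a_j/|a_j|$, with $b_j=0$ when this is undefined. These objects depend only on $Y$. So does
\[
G=\{x:b_j\cdot x\le\sqrt q\text{ for all }j\},
\]
and hence $\E\nu(G^c)=\E\mu(G^c)\le J\eta$.

Call a cell light if $\nu(A_j)<\sqrt\eta$. The light cells have expected $\mu$-mass at most $J\sqrt\eta$. By Markov's inequality, with the stated probability,
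\[
\mu(G^c)\le\eps,\qquad\mu(\text{light cells})\le\eps,\qquad\nu(G^c\cup B^c)\le\eps\sqrt\eta.
\]
If $A_j$ is not light, then $\nu_j(G^c\cup B^c)\le\eps$. Therefore
\[
|a_j|=\int b_j\cdot x\,d\nu_j\le\sqrt{q_j}+\eps\sqrt Q,\qquad
b_j\cdot\bar x\le\av{\sqrt q}+\eps\sqrt Q,\qquad
\int|x-\bar x|^2d\nu_j\le r^2+4\eps Q.
\]
The first two bounds give $2a_j\cdot\bar x\le q_j+\av q+6\eps Q$. Expanding the third, we get
\[
|\bar x|^2-r^2\le q_j-Q_j+\av q+C_0\eps Q.
\]
Thus $|\bar x|^2-r^2\le q(Y,x)-|x|^2+\av q+C_0\eps Q$ for every $x$ outside the light cells. On the light cells the same holds with $2Q$ added on the right. Integrate over $x$ with respect to $\mu$.
\end{proof}

We now apply this to regression. Write $z=e$ and $x=MX(\beta-\beta^0)$, and let $\mu_z$ be the posterior law of $x$ when the noise equals $z$. For the rest of this appendix we drop the subscript $M$, so that $L=|\bar x|^2$, and $r$ and $v$ are the credible radius and variance of $\mu_z$. Put $\ell=\log(1/\alpha)$.

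In the next three lemmas, we assume that $|x|^2\le Q$ on the support of the prior, with $Q\ge\ell$. Let
\[
T=\ell/24,\qquad t=T/Q\le1,\qquad Y=z+\sqrt t\,M^Tg,
\]
where $g$ is an independent standard Gaussian vector. The log-likelihood is $z\cdot X(\beta-\beta^0)-|X(\beta-\beta^0)|^2/2$ up to a constant. Hence
\begin{equation}
\mu_z(dx)\propto\exp(-\sqrt t\,g\cdot x)\,\mu_Y(dx).\label{tilt}
\end{equation}
Define $q_0=|x|^2-(MY)\cdot x$.

\begin{lem}\label{cstein}
Let $\delta>0$ and $a\ge0$, and let $b$ be $Y$-measurable with $|b|\le1$. If
\[
A=\{x:b\cdot x\ge a,\ q_0\le a^2-\delta Q\}\qquad\text{or}\qquad A=\{x:(MY)\cdot x\le-\delta Q\},
\]
then $\E\mu_z(A)\le\exp\{-\min(\delta,1)\,\delta^2T/128\}$.
\end{lem}
\begin{proof}
Let $\kappa=\min(\delta,1)/4$ and $\phi=\mu_z(A)^\kappa$. We may assume $\E\phi>0$. Let $\av\cdot_A$, $\bar x_A$ and $v_A$ denote the average, mean and variance under $\mu_z(\cdot\mid A)$.

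Condition on $Y$, which fixes $A$; values of $Y$ with $\mu_Y(A)=0$ contribute nothing below. Then $g$ is Gaussian, and the gradient of its log-density is $\sqrt t\,Mz-g$. By (\ref{tilt}),
\[
\nabla_g\phi=-\kappa\sqrt t\,\phi\,(\bar x_A-\bar x),\qquad\operatorname{div}_g\bar x_A=-\sqrt t\,v_A.
\]
The vector field $\phi\bar x_A$ is bounded and has bounded derivatives. Integrate it by parts and substitute $Mz=MY-\sqrt tMM^Tg$. With $\tilde x=(I+tMM^T)x$, this gives
\begin{equation}
\sqrt t\;\E\,\phi\big[(MY)\cdot\bar x_A-v_A-\kappa\,\bar x_A\cdot(\bar x_A-\bar x)\big]=\E\,\phi\av{g\cdot\tilde x}_A.\label{ibp}
\end{equation}
For the first set, $(MY)\cdot\bar x_A-v_A=|\bar x_A|^2-\av{q_0}_A\ge\delta Q$, because $|\bar x_A|\ge a$. For the second set, this quantity is at most $-\delta Q$. The term with $\kappa$ is at most $\delta Q/2$ in absolute value. Replacing $\tilde x$ by $-\tilde x$ in the second case, we obtain in both cases
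\[
\tfrac12\delta Q\sqrt t\;\E\phi\le\E\,\phi\av{g\cdot\tilde x}_A.
\]

For $\lambda>0$ put $\Xi=\av{\exp(\lambda g\cdot\tilde x)}$. Since $g$ is independent of $z$ and $|\tilde x|^2\le4Q$, we have $\E\Xi\le\exp(2\lambda^2Q)$. Jensen's inequality gives $\lambda\av{g\cdot\tilde x}_A\le\log(\Xi/\mu_z(A))=\kappa^{-1}\log(\Xi^\kappa/\phi)$. Apply it again, under the probability with density $\phi/\E\phi$:
\[
\tfrac12\lambda\delta Q\sqrt t\le\frac1\kappa\log\frac{\E\,\Xi^\kappa}{\E\phi}\le2\lambda^2Q+\frac1\kappa\log\frac1{\E\phi}.
\]
The choice $\lambda=\delta\sqrt t/8$ yields $\E\phi\le\exp(-\kappa\delta^2T/32)$. Finally, $\mu_z(A)\le\phi$.
\end{proof}

\begin{lem}\label{stable}
Let $\nu=\E[\mu_z\mid Y]$, and let $B$ be the credible ball of $\mu_z$, so that $\mu_z(B^c)\le\alpha$. Then $\E\nu(B^c)\le\alpha^{1/8}$.
\end{lem}
\begin{proof}
For $k=1,2$, let $U_k=\av{\exp(k\sqrt t\,g\cdot x)}\av{\exp(-k\sqrt t\,g\cdot x)}$. Then $\E U_k\le\exp(2k^2T)$. By (\ref{tilt}) and the Cauchy--Schwarz and Jensen inequalities, all Borel sets $E$ satisfy
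\[
\mu_z(E)^2\le U_1\,\mu_Y(E),\qquad\mu_Y(E)^2\le U_2\,\mu_z(E).
\]
The first bound implies $\nu(E)^2\le\E[U_1\mid Y]\,\mu_Y(E)$, simultaneously for all $E$. Hence $\nu(B^c)\le\E[U_1\mid Y]^{1/2}U_2^{1/4}\alpha^{1/4}$. By H\"older's inequality, $\E\nu(B^c)\le e^{3T}\alpha^{1/4}=\alpha^{1/8}$.
\end{proof}

\begin{lem}\label{bounded}
For $\eps\in(0,1)$, with high probability,
\begin{equation}
-\eps Q\le2(Mz)\cdot\bar x\le v+r^2+\eps Q.\label{core}
\end{equation}
\end{lem}
\begin{proof}
It suffices to prove this with $C_0\eps$ in place of $\eps$. Let $q=\min\{Q,(q_0+2\eps Q)_+\}$. If $b\cdot x>\sqrt q$, then $q<Q$, so $b\cdot x>0$ and $(b\cdot x)^2>q_0+2\eps Q$. Choose the integer $i\in[0,1/\eps]$ with $i\eps Q\le(b\cdot x)^2<(i+1)\eps Q$. Then $x$ lies in the first set of Lemma \ref{cstein}, with $a^2=i\eps Q$ and $\delta=\eps$. Together with Lemma \ref{stable}, this verifies (a) and (b) of Lemma \ref{avg} with $\eta=C\alpha^c$.

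Next use Lemma \ref{cstein} with $a=0$ and $b=0$, and integrate its bounds over $\delta\ge\eps$:
\[
\E\av{(-q_0-\eps Q)_+}+\E\av{(-(MY)\cdot x-\eps Q)_+}\le CQ\alpha^c.
\]
So with high probability, $\av q\le\av{q_0}+4\eps Q$ and $(MY)\cdot\bar x\ge-2\eps Q$. Lemma \ref{avg} now gives
\[
|\bar x|^2\le r^2+\av{|x|^2}-2(MY)\cdot\bar x+C_0\eps Q.
\]
This proves (\ref{core}) with $Y$ in place of $z$. Given $z$, the difference $(MY-Mz)\cdot\bar x$ is a centered Gaussian with variance at most $T\le Q$. It exceeds $\eps Q$ in absolute value with probability at most $2\exp(-\eps^2T/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps_0$ be a small absolute multiple of $\eps$. By (\ref{chi}), with high probability,
\[
\big||Mz|^2-\tr K\big|\le\eps_0(\|K\|_F\sqrt\ell+\ell).
\]
Since $n\le2/\alpha$, this implies $|Mz|^2\le C_0/\alpha$.

For each $Q=2^j\ell$, $j\ge0$, condition the prior on $\{|x|^2\le Q\}$, provided this set has positive mass. If $Q\ge4|Mz|^2/\eps_0^2$, then (\ref{core}) holds for the conditioned prior with accuracy $\eps_0$, by the Cauchy--Schwarz inequality. At most $C\ell$ values of $Q$ remain. Lemma \ref{bounded} and a union bound show that, with high probability, (\ref{core}) holds for all these priors at once.

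Take the smallest such $Q$ with $Q\ge2(L+r^2)$. Then $Q\le4(L+r^2)+\ell$, and the credible ball lies in $\{|x|^2\le Q\}$. Use primes for the corresponding conditioned posterior. Put
\[
W=\av{|Mz-x|^2}=\Delta+\tr K=|Mz-\bar x|^2+v.
\]
Conditioning discards posterior mass at most $\alpha\le1/2$. Hence
\[
d:=|\bar x-\bar x'|\le2\sqrt{\alpha v}\le2\sqrt{\alpha W},\qquad r'\le r+d,\qquad W'\le(1+2\alpha)W,\qquad|L-L'|\le2d\sqrt Q.
\]
The upper bound in (\ref{core}) gives
\[
L'=W'-|Mz|^2+2(Mz)\cdot\bar x'-v'\le W'-|Mz|^2+r'^2+\eps_0Q.
\]
The lower bound in (\ref{core}) gives
\[
W-v=|Mz-\bar x|^2\le|Mz-\bar x'|^2+2d\sqrt W\le|Mz|^2+L'+\eps_0Q+4\sqrt\alpha\,W.
\]
Since $\tr K\le\sqrt n\|K\|_F$, we have $\sqrt\alpha\,W\le\sqrt\alpha|\Delta|+\sqrt2\|K\|_F\le\eps_0^2R$ for small $\alpha$. In particular $d\sqrt Q\le\eps_0(Q+R)$. The two displays therefore yield (\ref{mainineq}) with $C_0\eps_0(L+R)$ in place of $\eps R$. For small $\eps_0$, the resulting upper bound implies $L\le3R$, and the theorem follows.
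\end{proof}

\section*{Appendix B}
\stepcounter{section}

From here on we assume (A1), take $n$ large, and write $u=\beta-\beta^0$ and $\bar u=\av u$. ``With high probability'' now means with probability at least $1-Cn^{-c}$. Errors of order one are handled by Lemma \ref{avg}, where $Y$ is the data with a few observations deleted. Small errors are handled by Theorem \ref{main}.

The first lemma shows that a measure of small radius cannot fit new observations of larger variance.

\begin{lem}\label{fresh}
Let $\pi$ be a probability measure on $\{|w|^2\le V\}$ and let $G$ be a standard Gaussian matrix with $k$ rows. Fix $\lambda\in[1,2]$ and $\xi\in\R^k$ with $|\xi|^2\ge k(1+V)$. Put $\rho=\xi-Gw$, and let $\av\cdot_\lambda$ be the average under the measure proportional to $\exp(-\lambda|\rho|^2/2)\,\pi(dw)$. Then
\[
\E\av{|\rho|^2}_\lambda\ge\frac{k-1}{\lambda}+\frac{|\xi|^2-k(1+V)}{(1+4V)^2}.
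\]
\end{lem}
\begin{proof}
The function $h(\xi)=\E\log\int\exp(-\lambda|\rho|^2/2)\,d\pi$ is radial, and we may take $\xi=(|\xi|,0,\dots,0)$. For $j\ge2$, a radial function satisfies $\partial_j^2h=\partial_1h/|\xi|$ at this point. Here $\partial_1h=-\lambda\E\av{\rho_1}_\lambda$ and $\partial_j^2h=-\lambda+\lambda^2\E(\av{\rho_j^2}_\lambda-\av{\rho_j}_\lambda^2)$. Therefore
\begin{equation}
\E\av{\rho_j^2}_\lambda\ge\lambda^{-1}\big(1-\E\av{\rho_1}_\lambda/|\xi|\big),\qquad j\ge2.\label{tangent}
\end{equation}
Let $m=\E\av{\rho_1^2}_\lambda$, and let $G_1$ be the first row of $G$, so that $G_1\cdot w=|\xi|-\rho_1$. Two integrations by parts in $G_1$ give
\begin{align*}
|\xi|\,\E\av{\rho_1}_\lambda-m&=\E\big[-\av{|w|^2}_\lambda+\lambda\av{\rho_1^2|w|^2}_\lambda-\lambda|\av{\rho_1w}_\lambda|^2\big]\le\lambda Vm,\\
|\xi|-\E\av{\rho_1}_\lambda&=\lambda\,\E\big\langle\rho_1\,w\cdot(w-\av w_\lambda)\big\rangle_\lambda\le2\lambda V\sqrt m.
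\end{align*}
The first line and (\ref{tangent}) show that
\[
\E\av{|\rho|^2}_\lambda\ge\frac{k-1}\lambda+m\Big(1-\frac{k(1+V)}{|\xi|^2}\Big).
\]
The second line shows that $m\ge|\xi|^2/(1+4V)^2$.
\end{proof}

\begin{lem}\label{large}
Let $Q\ge1$ and $\eps\in(0,1)$, and put $\kappa=\eps/(8(1+4Q)^2)$. Let $\Pi$ be any prior on $\{|u|^2\le Q\}$, and let $\tilde r$ be its Euclidean credible radius at level $1-2/n$. With high probability, the constants depending on $\eps$ and $Q$,
\[
|\bar u|^2\le\tilde r^2+C_0\eps Q+2Q\,\Pi\big(|y-X\beta|^2>(1+\kappa/4)n\mid y\big).
\]
\end{lem}
\begin{proof}
Let $k=\lfloor c_1\log n\rfloor$, where $c_1>0$ depends on $Q$ and is chosen below. Let $Y$ consist of the first $n-k$ rows of $(X,e)$. Let $\mu$ and $\mu_Y$ be the posterior laws of $u$ based on all observations and on the first $n-k$. Write $(X',e')$ for the last $k$ rows and $\rho(u)=e'-X'u$, so that $d\mu\propto\exp(-|\rho|^2/2)\,d\mu_Y$.

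Let $\mathcal F$ be the set of $u$ whose first $n-k$ residuals have mean square at most $1+\kappa/2$. Define $q=\min(Q,|u|^2/2+\eps)$ on $\mathcal F$ and $q=Q$ elsewhere. Then $\av{2q-|u|^2}\le2\eps+2Q\mu(\mathcal F^c)$, and $|y-X\beta|^2>(1+\kappa/4)n$ outside $\mathcal F$. It remains to verify (a) and (b) of Lemma \ref{avg} with $\eta=Cn^{-c}$.

\emph{Condition (b).} For fixed $u$, the variable $|\rho(u)|^2$ is distributed as $(1+|u|^2)\chi_k^2$ and is independent of $Y$. By Jensen's inequality and an exponential moment bound, there is $C_1$ such that, given $Y$, with probability at least $1-e^{-k}$,
\[
\int e^{-|\rho|^2/2}d\mu_Y\ge\exp\Big(-\frac12\int|\rho|^2d\mu_Y\Big)\ge e^{-C_1k}.
\]
Hence $\nu(E)\le e^{C_1k}\mu_Y(E)+e^{-k}$ for all $E$. The normalizing integral is at most one, so the credible ball $B$ satisfies
\[
\mu_Y(B^c)\le e^{C_2k}\mu(B^c)+\mu_Y(|\rho|^2>2C_2k).
\]
For large $C_2$, the last term has expectation at most $e^{-(C_1+1)k}$. Thus $\E\nu(B^c)\le2e^{(C_1+C_2)k}/n+2e^{-k}$. We take $c_1=1/(2C_1+2C_2)$.

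\emph{Condition (a).} The posterior is unchanged when $(X,e)$ is multiplied on the left by an orthogonal matrix. The residual vector of a posterior draw therefore has a rotation invariant law on $\R^n$. So the ratio of its mean squares on the last $k$ and first $n-k$ coordinates has an $F$ distribution. By (\ref{chi}),
\begin{equation}
\E\,\mu\big(\mathcal F\cap\{|\rho|^2>(1+\kappa)k\}\big)\le Ce^{-ck}.\label{exch}
\end{equation}

It suffices to treat a $Y$-measurable unit vector $b$. Write $u=(b\cdot u)b+w$. If $b\cdot u>\sqrt q$, then $u\in\mathcal F$ and $(b\cdot u)^2>|w|^2+2\eps$. For a small constant $\delta>0$, such points are covered by at most $C$ slices
\[
A=\{a\le b\cdot u<a+\delta,\ |w|^2\le V\},\qquad V=a^2-\eps\in[0,Q].
\]
In view of (\ref{exch}), we only need to prove that, given $Y$ and for each slice of positive mass,
\begin{equation}
\mu\big(|\rho|^2\le(1+\kappa)k\mid A\big)\le e^{-ck}\quad\text{with probability at least }1-Ce^{-ck}.\label{slice}
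\end{equation}

Put $\xi=e'-aX'b$, and let $G$ be the restriction of $X'$ to the orthogonal complement of $b$. Then $G$ is independent of $(\xi,X'b)$, and the entries of $\xi$ have variance $1+V+\eps$. Except with probability $Ce^{-ck}$,
\[
k(1+V+\eps/2)\le|\xi|^2\le2k(1+Q),\qquad|X'b|^2\le2k.
\]
Condition on such values of $\xi$ and $X'b$. With $\pi=\mu_Y(\cdot\mid A)$, define
\[
F(\lambda)=-\log\int e^{-\lambda|\rho|^2/2}d\pi,\qquad F_0(\lambda)=-\log\int e^{-\lambda|\xi-Gw|^2/2}d\pi.
\]
For $1\le\lambda\le1+\kappa$, Lemma \ref{fresh} gives $2\,\E F_0'(\lambda)\ge(k-1)/\lambda+4\kappa k\ge(1+2\kappa)k$. Hence
\begin{equation}
\E F_0(1+\kappa)-\E F_0(1)\ge\kappa(1+2\kappa)k/2.\label{gap}
\end{equation}

We next compare $F$ with $\E F_0$. Relative entropy is nonnegative, so $\lambda\av{|\rho|^2}_\lambda\le2F(\lambda)$, where the average is under the tilted version of $\pi$. If all vectors $\rho(u)$ move with speed at most one, then $F$ changes with speed at most $\lambda\av{|\rho|}_\lambda\le2\sqrt F$. Thus $\sqrt F$ changes with speed at most one. This has two consequences. First, $|\sqrt F-\sqrt{F_0}|\le\delta|X'b|$. Second, $\sqrt{F_0}$ is a $\sqrt Q$-Lipschitz function of $G$. Also $\E F_0\le C_0Qk$, by Jensen's inequality. Gaussian concentration now shows that, if $\delta$ is small enough,
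\[
|F(\lambda)-\E F_0(\lambda)|\le\kappa^2k/8,\qquad\lambda\in\{1,1+\kappa\},
\]
except with probability $Ce^{-ck}$. On this event, Markov's inequality and (\ref{gap}) bound the left side of (\ref{slice}) by
\[
\exp\big\{F(1)-F(1+\kappa)+\kappa(1+\kappa)k/2\big\}\le\exp(-\kappa^2k/4).\qedhere
\]
\end{proof}

On a small ball, the posterior is too close to the prior to select directions in which $X$ is far from an isometry.

\begin{lem}\label{small}
For each $\eps\in(0,1)$ there is $\delta>0$ such that the following holds. If $\Pi$ is any prior on $\{|u|^2\le Q\}$ and $Q\le\delta$, then with probability at least $1-Ce^{-cn}$,
\[
|X\bar u|^2\ge n(|\bar u|^2-\eps Q),\qquad\Pi\big(|X(u-\bar u)|^2>n(|u-\bar u|^2+\eps Q)\mid y\big)\le1/n.
\]
The constants do not depend on $Q$.
\end{lem}
\begin{proof}
Let $\Lambda(u)=e\cdot Xu-|Xu|^2/2$, and let $f$ be the density of the posterior with respect to $\Pi$. By Jensen's inequality, $f(u)^4\le\int\exp\{4\Lambda(u)-4\Lambda(u')\}\,\Pi(du')$. Integrating first over $e$, we get for small $\delta$
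\[
\E\int f^4d\Pi\le\sup_{u,u'}\E\exp\big\{8|X(u-u')|^2+2|Xu'|^2\big\}\le e^{C_0nQ}.
\]
Put $D(u,u')=|Xu\cdot Xu'/n-u\cdot u'|$. For fixed $u$ and $u'$, Bernstein's inequality gives $\E(D-\eps Q/8)_+^2\le CQ^2e^{-cn}$. Take $\delta$ small compared with this $c$. For independent posterior draws $u,u'$, the Cauchy--Schwarz inequality then yields
\[
\E\big\langle(D(u,u')-\eps Q/8)_++(D(u,u)-\eps Q/8)_+\big\rangle\le CQe^{-cn}.
\]
By Markov's inequality, the following hold with the stated probability. First, $\av{D(u,u')}\le\eps Q/4$. Second, for all $u$ outside a set of posterior mass $1/n$, both $D(u,u)$ and the posterior average of $D(u,\cdot)$ are at most $\eps Q/4$. Expanding the squares proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
Since $p\ge Cn$, we may assume that $\|XX^T/p-I_n\|$ is smaller than any constant needed below.

\emph{Localization.} By (A3), Jensen's inequality on the ball $\{|u|\le H\}$, and an exponential moment bound, $\int\exp(-|e-Xu|^2/2)\,d\Pi\ge e^{-Cn}$ with probability at least $1-e^{-n}$. For fixed $u$ we have $\E\exp(-|e-Xu|^2/2)=(2+|u|^2)^{-n/2}$. Hence there is $Q_*\ge1$, depending only on $H$, such that with high probability
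\begin{equation}
\big\langle(1+|u|)\mathbf 1_{\{|u|^2>Q_*\}}\big\rangle\le e^{-n}.\label{local}
\end{equation}
In particular $\bar u$ exists and is bounded. Moreover, conditioning the posterior on any set of mass at least $1-1/n$ moves its mean by at most $C/n$. Put $L=|\bar u|^2$. There is nothing to prove unless $r^2\le L$, so we assume this.

Let $\eps_0$ be a small absolute multiple of $\eps$, and let $\delta$ be given by Lemma \ref{small} for the accuracy $\eps_0$.

\emph{The case $L\ge\delta/9$.} Apply Lemma \ref{large} to the prior conditioned on $\{|u|^2\le Q_*\}$, with accuracy $\eps_1$ and the associated $\kappa$. We have $\tilde r\le r+C/n$. To bound the residual term, use (\ref{heat}) with $h=\tau/p$, where $\tau$ is a small multiple of $\kappa$. If $k_i\in[1-\tau,1+\tau]$ are the eigenvalues of $XX^T/p$ and $w_i$ are the coordinates of $w=y-X\beta$ in its eigenbasis, then
\[
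\log\frac{\varphi_h(w)}{\varphi_0(w)}=\frac12\sum_i\Big[\frac{\tau k_iw_i^2}{1+\tau k_i}-\log(1+\tau k_i)\Big]\ge\frac\tau2\Big[\frac{1-\tau}{1+\tau}|w|^2-(1+\tau)n\Big].
\]
This is at least $cn$ when $|w|^2>(1+\kappa/4)n$. By (A2), such residuals have posterior mass at most $\exp(\tau\sqrt n/2-cn)$. Therefore $L\le r^2+C_0\eps_1Q_*+C/n$. For small $\eps_1$ this gives $L\le r^2+\eps_0L$, which suffices.

\emph{The case $L<\delta/9$.} Let $M=X^T/\|X\|$, so that $(1-\eps_0)|Xb|^2\le|b|_M^2\le|Xb|^2$ for all $b$. There are $O(\log n)$ values $Q=2^j/n\le\delta$ with $j\ge0$. For each, condition the prior on $\{|u|^2\le Q\}$ if this set has positive mass. Apply Lemma \ref{small} to this prior. Conditionally on $X$, apply also Theorem \ref{main}, with $\alpha=2/n$ and accuracy $\eps_0$. With high probability all these conclusions hold.

Take the smallest such $Q\ge4L$. Then $Q\le8L+1/n$, and the Euclidean credible ball lies in $\{|u|^2\le Q\}$. Use primes for the conditioned posterior. Its mean differs from $\bar u$ by at most $C/n\le\eps_0\sqrt Q$. Lemma \ref{small} thus gives
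\[
L_M'\ge n(L-C_0\eps_0Q),\qquad r_M'^2\le n(r^2+C_0\eps_0Q).
\]
By Lemma \ref{resid} and (A2), $\Delta_M\le2\sqrt n$. Since $\Delta_M'+\tr K\le(1+2/n)(\Delta_M+\tr K)$, we have $\Delta_M'\le C_0\sqrt n$. The upper bound in (\ref{mainineq}), divided by $n$, now reads
\[
L\le r^2+C_0\eps_0L+C_0\eps_0\sqrt{\log n/n}+C_0/\sqrt n.
\]
This proves the theorem for large $n$, and enlarging $C$ covers the remaining $n$.
\end{proof}

\section*{Appendix C}
\stepcounter{section}

\begin{proof}[Proof of Theorem \ref{adapt}]
Let $b$ attain the minimum which defines $\omega$, and put $S=\|b\|_0$. With prior probability at least $p^{-6S}/2$, the vector $\theta$ has the support of $b$ and differs from it by at most $n^{-1/2}$ in each coordinate. Independently, $|\zeta|^2\le2s\le4s_0$ with probability at least $s_0/4$. As $\omega^2\ge s_0$, we obtain
\begin{equation}
\Pi(|u|^2\le C_0\omega^2)\ge\exp(-C_0n\omega^2).\label{mass}
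\end{equation}
Thus (A3) holds with a constant depending on $H$. Coverage follows from Theorem \ref{euclid} and the bound $r^2\ge s_0/4$.

For the radius, (\ref{local}) gives $r\le C$. We may therefore assume that $\omega$ is smaller than a suitable absolute constant. Put $\Sigma=XX^T/p$, and work on the event $\|\Sigma-I_n\|\le1/100$.

\emph{The sparse part.} We use the change of measure of Schwartz \cite{Sch65}. Let $Z=\int e^{\Lambda(u)}d\Pi$, with $\Lambda$ as in Lemma \ref{small}. Since $\E e^{-\Lambda(u)}=(1-2|u|^2)^{-n/2}$, the bound (\ref{mass}) and Jensen's inequality give $Z\ge\exp(-C_1n\omega^2)$ with probability at least $1-\exp(-n\omega^2)$. Let $P_\Pi$ be the joint law of parameters and data when $\beta$ is drawn from the prior. For any event $A$,
\[
\E\big[\Pi(A\mid y)\,\mathbf 1_{\{Z\ge\exp(-C_1n\omega^2)\}}\big]\le\exp(C_1n\omega^2)\,P_\Pi(A).
\]
Put $d=\theta-\beta^0$ and $w=y-X\theta$. Under $P_\Pi$, given $(X,\theta,s)$, the vector $w$ is $\N(0,I_n+s\Sigma)$. Also $\Pi(\|\theta\|_0\ge j)\le p^{-j}$. Hence each of the inequalities
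\begin{equation}
\|\theta\|_0\log p\le Cn\omega^2,\quad|w\cdot Xd|\le C\omega\sqrt{n(1+s)}\,|Xd|,\quad|w|^2\ge\frac{n(1+s)}4,\quad|\zeta|^2\le2s\label{four}
\end{equation}
fails with $P_\Pi$-probability at most $\exp\{-(C_1+2)n\omega^2\}$. With high probability, they all hold outside a set of posterior mass $4\exp(-n\omega^2)$.

The first inequality confines $d$ to a fixed union of at most $\exp(Cn\omega^2)$ subspaces, each spanned by $\beta^0$ and at most $Cn\omega^2$ coordinate vectors. By the Gaussian facts of Section 2.1 and a union bound, with high probability all such $d$ satisfy
\[
|Xd|^2\ge n|d|^2/2,\qquad|e\cdot Xd|+|e\cdot\Sigma Xd|\le C\sqrt n\,\omega|Xd|.
\]
With high probability we also have $|e|^2\le2n$ and $e^T\Sigma e-\tr\Sigma\le n\omega^2$.

Since $Xd=e-w$, it follows from (\ref{four}) that $|Xd|^2\le Cn(1+s)\omega^2$. Then $n(1+s)/4\le2|e|^2+2|Xd|^2$ forces $s\le31$ for small $\omega$. Consequently, on (\ref{four}),
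\begin{equation}
s\le31,\qquad|d|^2\le C\omega^2,\qquad w^T\Sigma w-\tr\Sigma\le Cn\omega^2.\label{conseq}
\end{equation}

\emph{The spike variance.} Fix $\theta$ satisfying the last inequality in (\ref{conseq}), and let $f$ be the posterior density of $s$ given $\theta$. Let $k_i$ be the eigenvalues of $\Sigma$ and $w_i$ the corresponding coordinates of $w$. Since $g$ decreases on $(s_0,\infty)$,
\[
2(\log f)'(s)\le\sum_i\frac{k_i(w_i^2-1)-sk_i^2}{(1+sk_i)^2},\qquad s>s_0.
\]
The ratios $(1+s)^2/(1+sk_i)^2$ differ from one by at most $0.03\min(s,1)$, and $w^T\Sigma w+\tr\Sigma\le3n$. Therefore
\[
2(1+s)^2(\log f)'(s)\le Cn\omega^2-ns/2.
\]
So $(\log f)'(s)\le-cns$ on $[C_2\omega^2,31]$, for some $C_2\ge1$. Compare $f$ on $[A\omega^2,31]$ with its values on $[C_2\omega^2,2C_2\omega^2]$. Because $n\omega^4\ge\log n$, a large constant $A$ gives
\[
\Pi(A\omega^2\le s\le31\mid\theta,y)\le C\omega^{-2}\exp(-cA^2n\omega^4)\le n^{-2}.
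\]

As $u=d+\zeta$, we conclude that $\Pi(|u|>C\omega\mid y)\le1/n$ with high probability. By (\ref{local}), $|\bar u|\le C\omega+C/n$. The triangle inequality now gives $r\le C\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC98}
\textsc{Aizenman, M.} and \textsc{Contucci, P.} (1998). On the stability of the quenched state in mean-field spin-glass models. \textit{J. Stat. Phys.} \textbf{92} 765--783.

\bibitem{BCPS25}
\textsc{Barbier, J.}, \textsc{Chen, W.-K.}, \textsc{Panchenko, D.} and \textsc{S\'aenz, M.} (2025). Performance of Bayesian linear regression in a model with mismatch. \textit{Information and Inference} \textbf{14} iaaf019.

\bibitem{BG20}
\textsc{Belitser, E.} and \textsc{Ghosal, S.} (2020). Empirical Bayes oracle uncertainty quantification for regression. \textit{Ann. Statist.} \textbf{48} 3113--3137.

\bibitem{BZ21}
\textsc{Bellec, P. C.} and \textsc{Zhang, C.-H.} (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \textit{Ann. Statist.} \textbf{49} 1864--1903.

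\bibitem{BD98}
\textsc{Beran, R.} and \textsc{D\"umbgen, L.} (1998). Modulation of estimators and confidence sets. \textit{Ann. Statist.} \textbf{26} 1826--1856.

\bibitem{CSV15}
\textsc{Castillo, I.}, \textsc{Schmidt-Hieber, J.} and \textsc{van der Vaart, A.} (2015). Bayesian linear regression with sparse priors. \textit{Ann. Statist.} \textbf{43} 1986--2018.

\bibitem{CS20}
\textsc{Castillo, I.} and \textsc{Szab\'o, B.} (2020). Spike and slab empirical Bayes sparse credible sets. \textit{Bernoulli} \textbf{26} 127--158.

\bibitem{Derrida81}
\textsc{Derrida, B.} (1981). Random-energy model: an exactly solvable model of disordered systems. \textit{Phys. Rev. B} \textbf{24} 2613--2626.

\bibitem{FS03}
\textsc{Fourdrinier, D.} and \textsc{Strawderman, W. E.} (2003). On Bayes and unbiased estimators of loss. \textit{Ann. Inst. Statist. Math.} \textbf{55} 803--816.

\bibitem{Freedman99}
\textsc{Freedman, D.} (1999). On the Bernstein--von Mises theorem with infinite-dimensional parameters. \textit{Ann. Statist.} \textbf{27} 1119--1140.

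\bibitem{GMS96}
\textsc{Gelman, A.}, \textsc{Meng, X.-L.} and \textsc{Stern, H.} (1996). Posterior predictive assessment of model fitness via realized discrepancies. \textit{Statist. Sinica} \textbf{6} 733--807.

\bibitem{GM93}
\textsc{George, E. I.} and \textsc{McCulloch, R. E.} (1993). Variable selection via Gibbs sampling. \textit{J. Amer. Statist. Assoc.} \textbf{88} 881--889.

\bibitem{GG98}
\textsc{Ghirlanda, S.} and \textsc{Guerra, F.} (1998). General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \textit{J. Phys. A} \textbf{31} 9149--9155.

\bibitem{LM00}
\textsc{Laurent, B.} and \textsc{Massart, P.} (2000). Adaptive estimation of a quadratic functional by model selection. \textit{Ann. Statist.} \textbf{28} 1302--1338.

\bibitem{Li89}
\textsc{Li, K.-C.} (1989). Honest confidence regions for nonparametric regression. \textit{Ann. Statist.} \textbf{17} 1001--1008.

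\bibitem{LB89}
\textsc{Lu, K. L.} and \textsc{Berger, J. O.} (1989). Estimation of normal means: frequentist estimation of loss. \textit{Ann. Statist.} \textbf{17} 890--906.

\bibitem{NvdG13}
\textsc{Nickl, R.} and \textsc{van de Geer, S.} (2013). Confidence sets in sparse regression. \textit{Ann. Statist.} \textbf{41} 2852--2876.

\bibitem{RWY11}
\textsc{Raskutti, G.}, \textsc{Wainwright, M. J.} and \textsc{Yu, B.} (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \textit{IEEE Trans. Inform. Theory} \textbf{57} 6976--6994.

\bibitem{RG18}
\textsc{Ro\v{c}kov\'a, V.} and \textsc{George, E. I.} (2018). The spike-and-slab LASSO. \textit{J. Amer. Statist. Assoc.} \textbf{113} 431--444.

\bibitem{Sch65}
\textsc{Schwartz, L.} (1965). On Bayes procedures. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{4} 10--26.

\bibitem{SL17}
\textsc{Song, Q.} and \textsc{Liang, F.} (2017). Nearly optimal Bayesian shrinkage for high dimensional regression. arXiv:1712.08964.

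\bibitem{Stein81}
\textsc{Stein, C.} (1981). Estimation of the mean of a multivariate normal distribution. \textit{Ann. Statist.} \textbf{9} 1135--1151.

\bibitem{SASCD}
\textsc{Strawn, N.}, \textsc{Armagan, A.}, \textsc{Saab, R.}, \textsc{Carin, L.} and \textsc{Dunson, D.} (2012). Finite sample posterior concentration in high-dimensional regression. arXiv preprint.

\bibitem{SvVvZ15}
\textsc{Szab\'o, B.}, \textsc{van der Vaart, A.} and \textsc{van Zanten, H.} (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \textit{Ann. Statist.} \textbf{43} 1391--1428.

\bibitem{SvVvZ15b}
\textsc{Szab\'o, B.}, \textsc{van der Vaart, A.} and \textsc{van Zanten, H.} (2015). Honest Bayesian confidence sets for the $L^2$-norm. \textit{J. Statist. Plann. Inference} \textbf{166} 36--51.

\bibitem{vdPSvV17}
\textsc{van der Pas, S.}, \textsc{Szab\'o, B.} and \textsc{van der Vaart, A.} (2017). Uncertainty quantification for the horseshoe. \textit{Bayesian Anal.} \textbf{12} 1221--1274.

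\bibitem{Ver18}
\textsc{Vershynin, R.} (2018). \textit{High-Dimensional Probability}. Cambridge University Press.

\bibitem{ZCS13}
\textsc{Zhou, X.}, \textsc{Carbonetto, P.} and \textsc{Stephens, M.} (2013). Polygenic modeling with Bayesian sparse linear mixed models. \textit{PLoS Genetics} \textbf{9} e1003264.

\end{thebibliography}
\end{document}
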